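\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label=(\roman*)}
\DeclareMathOperator{\fvs}{fvs}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{#1}: #2\par\smallskip}

\title{Large minor-minimal obstructions\\ for feedback vertex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{feedback vertex set} of a graph is a set of vertices that meets every cycle.
The graphs having such a set of size at most $k$ are described by finitely many excluded minors.
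One of these has $\binom{k+3}{2}$ vertices, and it has been conjectured that none has more.
This paper constructs excluded minors with $(\frac23-o(1))k^2$ vertices and shows that every excluded minor has at most $2(k+1)^2+k+1$ vertices.
The same upper bound holds for excluded topological minors, where it is asymptotically exact.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of a graph is a set of vertices whose deletion leaves a forest.
For each $k$, the property of having a feedback vertex set of size at most $k$ passes to minors.
By the theorem of Robertson and Seymour \cite{RS}, only finitely many graphs are minor-minimal without this property; these are the \emph{obstructions}.
How many vertices can an obstruction have?
In this paper we show that the maximum lies between $(\frac23-o(1))k^2$ and $2(k+1)^2+k+1$.
This determines its order of magnitude and disproves its conjectured value, $\binom{k+3}{2}$.

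A bound on the order of the obstructions turns the search for them into a finite computation.
Such bounds are also closely tied to kernelization, as Fellows and Jansen \cite{FJ} explain.
Fomin, Lokshtanov, Misra and Saurabh \cite{FLMS} proved a polynomial bound, of unspecified degree, for the graphs within $k$ vertex deletions of any minor-closed family that omits a planar graph.
Sau, Stamoulis and Thilikos \cite{SST} gave a much larger bound that is valid for every minor-closed family.
For feedback vertex sets there are the quadratic kernels of Thomass\'e \cite{Thomasse} and Iwata \cite{Iwata}.
Their reduction rules insert edges, so the kernels need not be minors of the input and do not by themselves bound the obstructions.

The study of these particular obstructions goes back to Cattell, Dinneen and Fellows \cite{CDF,DCF}, who computed them for $k\le 2$.
Dinneen \cite{Dinneen} investigated how quickly obstruction sets of this kind grow, and Ru\'e, Stavropoulos and Thilikos \cite{RST} described the outerplanar members for every $k$.
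To our knowledge the largest obstruction found so far is the \emph{augmented complete graph} of \cite{CDF,DCF}.
It is obtained from $K_{k+2}$ by adding, for each edge, a new vertex adjacent to both of its ends, and so it has $\binom{k+3}{2}$ vertices.
Augmenting other graphs in this way cannot do better, by a theorem of Gy\'arf\'as and Lehel \cite{GL} that sharpens the Erd\H{o}s--Hajnal--Moon bound \cite{EHM} for graphs that are critical for vertex cover.
The conjecture that no obstruction at all does better is known to us as Dinneen's, although we have not been able to trace its original statement.
The exact wording does not matter here, since our examples exceed every bound of the form $(\frac12+o(1))k^2$.

Section~\ref{sec:Prelim} fixes notation and quotes a theorem of Alon, Moitra and Sudakov \cite{AMS} on induced matchings.
Apart from Hall's theorem, it is the only outside result that the proofs need.
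Section~\ref{sec:Simple} introduces witnesses, which are sets that just fail to be feedback vertex sets.
It shows how witnesses can force a vertex to survive in every minor with the same feedback vertex number.
Section~\ref{sec:Upper} proves the upper bound (Theorem~\ref{UpperBound}) by adapting the expansion argument in Thomass\'e's kernel.

Section~\ref{sec:Lower} contains the main result, Theorem~\ref{Main}.
In the augmented complete graph each pair of high-degree vertices lies on a triangle of its own, and this triangle accounts for one further vertex.
We replace most of the triangles by cycles of length $4$ and $8$.
A $4$-cycle carries two vertices of degree four, an $8$-cycle carries four, and each such vertex lies on one cycle of each kind.
A vertex therefore uses up only $\frac12+\frac14=\frac34$ of a pair, which explains the gain from $\frac12k^2$ to $\frac23k^2$.
The difficulty is to keep the cycles from interfering with one another, and the induced matchings accomplish this.
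The resulting obstructions also have the largest possible cycle rank, up to a factor $1+o(1)$.

Section~\ref{sec:Top} treats topological minors, for which the largest obstructions have $(2+o(1))k^2$ vertices and $(4+o(1))k^2$ edges.
For minors we do not determine the leading constant.

\section{Preliminaries}
\label{sec:Prelim}

Graphs are finite and simple; parallel edges created by a contraction are merged.
The least size of a feedback vertex set of $G$ is denoted $\fvs(G)$.
This number does not increase under taking minors, is unchanged by subdividing edges, and is additive over components.
The \emph{cycle rank} of $G$ is the least number of edges whose deletion leaves a forest.
It is at least $|E(J)|-|V(J)|$ for every subgraph $J$ of $G$.

A \emph{model} of $H$ in $G$ consists of disjoint trees in $G$, one for each vertex of $H$, together with one edge of $G$ between the corresponding trees for each edge of $H$.
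Such a model exists exactly when $H$ is a minor of $G$.
The graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$.

Let $\F_k$ be the set of graphs $G$ such that $\fvs(G)>k$ but $\fvs(H)\le k$ for every proper minor $H$ of $G$.
Define $\T_k$ in the same way using topological minors.
Then $\F_k\subseteq\T_k$.
Every graph with $\fvs(G)>k$ has a minor in $\F_k$ and a topological minor in $\T_k$.

To \emph{reinforce} a pair of vertices $v,w$ is to add the edge $vw$ together with a new vertex, called a \emph{tip}, whose only neighbors are $v$ and $w$.

A matching $M$ in a graph is \emph{induced} if every edge of the graph with both ends in $V(M)$ belongs to $M$.
A graph is \emph{$s$-decomposed} if its edge set comes with a partition into induced matchings of exactly $s$ edges each.
Dense graphs of this kind were first constructed by Ruzsa and Szemer\'edi \cite{RSz}.
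We need nearly complete ones.

\begin{theorem}[Alon, Moitra and Sudakov {\cite[Section 2.1]{AMS}}]\label{AMSTheorem}
For every $\gamma>0$ there is an integer $q\ge2$ with the following property.
As $N$ runs through the powers of $q$, there are graphs with $N$ vertices and $\binom N2-o(N^2)$ edges whose edge sets are partitioned into $O(N^{1+\gamma})$ induced matchings.
\end{theorem}

\begin{corollary}\label{Decomposed}
Let $N\to\infty$ through the integers, and let $s$ be an integer with $1\le s\le N^{9/10}$. There exist
\begin{enumerate}[nosep]
\item an $s$-decomposed graph with $N$ vertices and $(\frac12-o(1))N^2$ edges, and
\item an $s$-decomposed bipartite graph with $N$ vertices in each part and $(1-o(1))N^2$ edges.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{AMSTheorem} with $\gamma=1/20$ to the least power of $q$ that is at least $N$, and keep any $N$ vertices.
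The resulting graph $J$ has $\binom N2-o(N^2)$ edges, partitioned into $O(N^{21/20})$ induced matchings.
Let $J'$ have vertex set $V(J)\times\{1,2\}$, with $(v,1)$ adjacent to $(w,2)$ whenever $vw\in E(J)$.
Then $J'$ has twice as many edges as $J$, and the edges lying over an induced matching of $J$ form an induced matching of $J'$.

In $J$ and in $J'$, cut each matching into pieces of size $s$ and delete the fewer than $s$ edges that are left over.
The pieces are induced matchings of the remaining graph, and only $O(sN^{21/20})=o(N^2)$ edges are lost.
\end{proof}

\section{First observations}
\label{sec:Simple}

A \emph{witness} for an edge $e$ of $G$ is a set $S$ of $\fvs(G)-1$ vertices such that every cycle of $G-S$ contains $e$.
Thus $e$ has a witness if and only if $\fvs(G-e)<\fvs(G)$.
A witness $S$ is too small to be a feedback vertex set, so $G-S$ does have a cycle.
In particular, $S$ contains neither end of $e$.
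Adding either end of $e$ to $S$ gives a minimum feedback vertex set of $G$.

\begin{lemma}\label{Elementary}
If $G\in\T_k$, then
\begin{enumerate}[nosep]
\item $\fvs(G)=k+1$ and every edge of $G$ has a witness,
\item every vertex has degree at least two, and every vertex of degree two lies in a triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
For each edge $e$ we have $k<\fvs(G)\le\fvs(G-e)+1\le k+1$, which gives (i).
Deleting a vertex of degree at most one, or suppressing a vertex of degree two whose neighbors are non-adjacent, would give a proper topological minor with the same value of $\fvs$. This gives (ii).
\end{proof}

Call a non-isolated vertex $u$ \emph{pinned} if every edge at $u$ has a witness, and every neighbor of $u$ belongs to some witness for some edge at $u$.
The next lemma lets us find large obstructions inside graphs that need not be minimal themselves.

\begin{lemma}\label{Pinned}
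Suppose that $H$ is a minor of $G$ with $\fvs(H)=\fvs(G)$, and that $u$ is a pinned vertex of $G$.
In every model of $H$ in $G$, the vertex $u$ forms a tree by itself, and the edges at $u$ represent distinct edges of $H$.
\end{lemma}
\begin{proof}
Consider an edge $uy$.
It has a witness, so $\fvs(G-uy)<\fvs(H)$, and therefore the model uses $uy$.
Choose a witness $S$ for an edge at $u$ with $y\in S$.
Then $S\cup\{u\}$ is a minimum feedback vertex set of $G$ containing both $u$ and $y$.
Its image in $G/uy$ is a feedback vertex set with one vertex fewer.
Hence $H$ is not a minor of $G/uy$, and $uy$ lies in no tree of the model.
So every edge at $u$ is the edge chosen by the model for some edge of $H$, and the lemma follows.
\end{proof}

\section{The quadratic upper bound}
\label{sec:Upper}

We first bound the degrees.
The exchange in the following proof is the one behind Thomass\'e's expansion rule \cite{Thomasse}, arranged here so that no edge has to be inserted.
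The augmented complete graph shows that the bound is attained for every $k$.

\begin{lemma}\label{Degree}
If $G\in\T_k$, then every vertex of $G$ has degree at most $2(k+1)$.
\end{lemma}
\begin{proof}
Suppose that $v$ has larger degree.
Take a witness for an edge $vw$ and add $w$ to it.
This gives a feedback vertex set $Y$ with $|Y|=k+1$ and $v\notin Y$.

For each edge $f=vy$ define sets $K_f$ and $Z_f\subseteq Y$ as follows.
If $y\in Y$, put $K_f=\varnothing$ and $Z_f=\{y\}$.
Otherwise let $K_f$ be the vertex set of the component of $G-Y-v$ that contains $y$, and let $Z_f$ be the set of vertices of $Y$ with a neighbor in $K_f$.
Because $G-Y$ is a forest, a non-empty $K_f$ induces a tree and $f$ is the only edge from $v$ to it.
In particular, the sets $K_f$ are pairwise disjoint.

For a set $D$ of edges at $v$, write $Z(D)=\bigcup_{f\in D}Z_f$.
The set of all edges at $v$ satisfies $|D|>2|Z(D)|$.
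Choose $D$ inclusion-minimal with this property, put $Z=Z(D)$, and fix $e\in D$.
Every subset $D'$ of $D-\{e\}$ has $|D'|\le2|Z(D')|$.
By Hall's theorem, each $f\in D-\{e\}$ can be assigned to a vertex of $Z_f$ so that no vertex receives more than two edges.
Since $|D|-1\ge2|Z|$, every $z\in Z$ receives exactly two edges, say $f$ and $f'$.
These extend through $K_f$ and $K_{f'}$ to two paths from $v$ to $z$, whose union is a cycle $C_z$.
The cycles $C_z$ avoid $e$, and any two of them meet only in $v$.

Let $S$ be a witness for $e$, and put $U=Z\cup\bigcup_{f\in D}K_f$.
The set $S$ meets every $C_z$ and does not contain $v$, so $|S\cap U|\ge|Z|$.
Therefore $S'=(S-U)\cup Z$ has at most $k$ vertices, and $G-S'$ contains a cycle $Q$.
For $f\in D$, no edge of $G-Z$ other than $f$ leaves $K_f$, so $Q$ avoids $K_f$.
Hence $Q$ avoids $U$.
It follows that $Q$ is a cycle of $G-S$.
It does not contain $e$, because $e$ has an end in $U$.
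This contradicts the choice of $S$.
\end{proof}

The bounds on vertices and edges in the next theorem have the same form as those for Iwata's kernel \cite{Iwata}.

\begin{theorem}\label{UpperBound}
If $G\in\T_k$, and in particular if $G\in\F_k$, then $G$ has at most $2(k+1)^2+k+1$ vertices, at most $4(k+1)^2$ edges, and cycle rank at most $2(k+1)^2$.
\end{theorem}
\begin{proof}
Let $X$ be a feedback vertex set with $|X|=k+1$.
By Lemma~\ref{Degree}, at most $2(k+1)^2$ edges meet $X$.
Deleting them leaves a forest, which bounds the cycle rank.
The forest $G-X$ has no more edges than vertices, so the other two bounds will follow once we show that at least $|V(G)-X|$ edges join $X$ to $V(G)-X$.

Split $V(G)-X$ into the set $V_2$ of vertices of degree two in $G$ and the set $V_3$ of vertices of degree at least three.
Each $w\in V_2$ lies in a triangle, and this triangle meets $X$.
So $w$ has a neighbor in $X$, and if $w$ is adjacent to $z\in V_3$, then that neighbor is adjacent to $z$ as well.

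\step{Claim}{If $z\in V_3$ has a neighbor $y\in V_3$, then $z$ has at least three neighbors in $V_3\cup X$.}

Suppose not.
Then $z$ has a neighbor $w\in V_2$, hence a neighbor $x\in X$, and $x,y$ are its only neighbors outside $V_2$.
Every neighbor of $z$ in $V_2$ has neighborhood $\{x,z\}$.
Consequently every cycle through $z$ or $w$ contains $x$.

Let $S$ be a witness for $zy$.
Some cycle of $G-S$ passes through $z$, so $x,z\notin S$.
The triangle $xzw$ does not contain $zy$, so $w\in S$.
The set $(S-\{w\})\cup\{x\}$ has only $k$ vertices and therefore misses some cycle.
This cycle avoids $x$, and so it avoids $z$ and $w$.
It is then a cycle of $G-S$ that does not contain $zy$, a contradiction. The claim is proved.

\medskip
Now let $K$ be the vertex set of a component of the forest $G[V_3]$.
If $|K|\ge2$, the claim shows that at least $3|K|-2(|K|-1)>|K|$ edges join $K$ to $X$.
If $|K|=1$, its vertex has a neighbor in $X\cup V_2$, and hence a neighbor in $X$.
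Each vertex of $V_2$ also has a neighbor in $X$, and summing completes the proof.
\end{proof}

\section{The obstructions with \texorpdfstring{$(\frac23-o(1))k^2$}{(2/3-o(1))k\^{}2} vertices}
\label{sec:Lower}

In this section we build a graph $G$ with almost $\frac23\fvs(G)^2$ pinned vertices.
Besides tips, $G$ has four kinds of vertices.
The \emph{terminals} play the part of the vertices of $K_{k+2}$ in the augmented complete graph.
The \emph{links} are the vertices that will be pinned; each is adjacent to three terminals and one \emph{hub}.
To pin a link we must be able to put its hub into a witness without enlarging the witness, and the \emph{switch} vertices make this possible.

\subsection{The construction}

Three auxiliary graphs $\Delta$, $\Gamma$ and $\Lambda$ organize the construction. Their edges are not edges of $G$.

Fix a $3$-decomposed graph $\Delta$ with $\ell$ vertices and at least one edge, and let $r$ be a large integer.
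Asymptotic notation in this section refers to $r\to\infty$ with $\Delta$ fixed, unless stated otherwise.
Corollary~\ref{Decomposed}(ii) provides
\begin{itemize}[nosep]
\item a $\binom{r^2}{2}$-decomposed bipartite graph $\Gamma$ with parts of size $r^5$ and $(1-o(1))r^{10}$ edges;
\item an $r^8$-decomposed bipartite graph $\Lambda$ with parts of size $r^9$ and $(1-o(1))r^{10}$ matchings.
\end{itemize}
Delete edges from $\Gamma$, or whole matchings from $\Lambda$, until the number of edges of $\Gamma$ equals the number of matchings of $\Lambda$.
This common number is still $(1-o(1))r^{10}$.
Index the matchings of $\Lambda$ as $\Lambda_f$, for $f\in E(\Gamma)$.
The remaining parts of the matchings of $\Gamma$ are called \emph{groups}.
There are $O(r^6)$ groups, and each is an induced matching with at most $\binom{r^2}{2}$ edges.

For each vertex of $\Delta$ take a \emph{class} of $r^9$ terminals, and let $T$ be the set of all $\ell r^9$ terminals.
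For each matching in the decomposition of $\Delta$ we attach a \emph{module} to its six classes.
Name these classes so that the three edges of the matching are $A_1B_1$, $A_2B_2$ and $CD$.
Identify the two parts of $\Lambda$ with $C$ and $D$.
For $i=1,2$, divide $A_i$ into blocks of size $r^4$ indexed by the first part of $\Gamma$, and divide $B_i$ into blocks of size $r^4$ indexed by the second part.
For $f\in E(\Gamma)$, let $A_{i,f}\subseteq A_i$ and $B_{i,f}\subseteq B_i$ be the blocks indexed by the ends of $f$.
All of this notation is local to the module.
The module consists of the following new vertices and edges.

\begin{description}
\item[Hubs.] For each $i\in\{1,2\}$ and $f\in E(\Gamma)$, add a hub $z_{i,f}$.

\item[Links.] For each hub $z_{i,f}$, fix a bijection between the two $r^8$-element sets $A_{i,f}\times B_{i,f}$ and $\Lambda_f$.
Whenever $(a,b)$ corresponds to $cd$, add two links, with neighborhoods
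\[
\{a,b,c,z_{i,f}\}\quad\text{and}\quad\{a,b,d,z_{i,f}\}.
\]
Declare the pair $\{a,b\}$ \emph{short} and the pair $\{c,d\}$ \emph{long}.

\item[Switches.] For each $i\in\{1,2\}$ and each group $R$, add a set $P$ of $r^2+1$ vertices, called a switch.
One vertex of $P$ is \emph{idle} and the other $r^2$ are \emph{working}.
The \emph{hubs of $P$} are the $z_{i,f}$ with $f\in R$.
Give each of them its own pair $\{p,q\}$ of working vertices of $P$, and add the triangle $pqz_{i,f}$.
Reinforce every other pair of vertices of $P$.
Also reinforce every pair consisting of a working vertex of $P$ and a terminal in $C\cup D$.
\end{description}

A pair of terminals is \emph{open} if some module declares it short or long.
To complete the graph $G$, reinforce every pair of terminals that is not open.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
 term/.style={circle,fill=black,inner sep=2pt},
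 lnk/.style={circle,draw,fill=white,inner sep=2.2pt},
 hub/.style={rectangle,draw,fill=white,inner sep=3pt},
 sw/.style={circle,fill=gray,inner sep=2pt}]
\node[term,label=left:$c$] (c) at (-4,0) {};
\node[term,label=right:$d$] (d) at (4,0) {};
\node[hub,label={[label distance=5pt]10:$z_{1,f}$}] (z1) at (0,2.5) {};
\node[hub,label={[label distance=5pt]-10:$z_{2,f}$}] (z2) at (0,-2.5) {};
\node[lnk] (u1) at (-2.6,1.4) {};
\node[lnk] (v1) at (2.6,1.4) {};
\node[lnk] (u2) at (-2.6,-1.4) {};
\node[lnk] (v2) at (2.6,-1.4) {};
\node[term,label=above:$a$] (a1) at (0,1.4) {};
\node[term,label=above:$b$] (b1) at (0,0.45) {};
\node[term,label=below:$a'$] (a2) at (0,-1.4) {};
\node[term,label=below:$b'$] (b2) at (0,-0.45) {};
\node[sw] (p1) at (-0.4,3.5) {};
\node[sw] (q1) at (0.4,3.5) {};
\node[sw] (p2) at (-0.4,-3.5) {};
\node[sw] (q2) at (0.4,-3.5) {};
\draw[very thick] (c)--(u1)--(z1)--(v1)--(d)--(v2)--(z2)--(u2)--(c);
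\draw (u1)--(a1)--(v1)--(b1)--(u1);
\draw (u2)--(a2)--(v2)--(b2)--(u2);
\draw (z1)--(p1)--(q1)--(z1);
\draw (z2)--(p2)--(q2)--(z2);
\end{tikzpicture}
\caption{The cycle $Q_{cd}$ of a long pair (bold) and the cycles $Q_{ab}$ and $Q_{a'b'}$ of two short pairs. White circles are links, squares are hubs, and gray vertices belong to switches.}
\label{Gadget}
\end{figure}

If $\{v,w\}$ is open, then the classes of $v$ and $w$ are adjacent in $\Delta$.
The matchings of $\Delta$ are induced and edge-disjoint, so exactly one module has both $v$ and $w$ in its six classes.
We call it the \emph{home} of the pair.

Every pair $\{v,w\}$ of terminals now has a designated cycle $Q_{vw}$, on which $v$ and $w$ are the only terminals (see Figure~\ref{Gadget}).
For a reinforced pair it is the triangle through the tip.
For a short pair it is the $4$-cycle through the two links adjacent to both terminals.
For a long pair $cd\in\Lambda_f$ it is the $8$-cycle in the home module that passes through $c$, $z_{1,f}$, $d$, $z_{2,f}$ and four links.

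Finally, put
\[
t=|T|-1+\sum_P(|P|-1),
\]
where the sum is over the switches of all modules.
There are $O(r^6)$ switches, so
\begin{equation}\label{SizeOfT}
t=\ell r^9+O(r^8).
\end{equation}

\subsection{Every feedback vertex set has at least \texorpdfstring{$t$}{t} vertices}

\begin{lemma}\label{Flower}
For each terminal $v$, any two of the cycles $Q_{vw}$, $w\in T-\{v\}$, meet only in $v$.
\end{lemma}
\begin{proof}
Two of these cycles share no terminal other than $v$.
A tip lies on at most one designated cycle.
A link lies on two of them, $Q_{ab}$ and $Q_{cd}$, and the pairs $\{a,b\}$ and $\{c,d\}$ are disjoint.
A hub $z_{i,f}$ lies only on the cycles $Q_{cd}$ with $cd\in\Lambda_f$, and these pairs are disjoint because $\Lambda_f$ is a matching.
No designated cycle contains a switch vertex.
\end{proof}

\begin{proposition}\label{AtLeastT}
$\fvs(G)\ge t$.
\end{proposition}
\begin{proof}
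Let $S$ be a minimum feedback vertex set.
A tip in $S$ can be replaced by one of its neighbors, so we may assume that $S$ contains no tip.
Then $S$ meets every reinforced pair.

For a switch $P$, let $P^+$ consist of $P$ and its hubs.
The sets $P^+$ are disjoint from one another and from $T$.
We claim that $|S\cap P^+|\ge|P|-1$.
This is clear if $P\subseteq S$, so let $p\in P-S$.
For every $q\in P-\{p\}$, the set $S$ contains $q$ or a hub that was given the pair $\{p,q\}$.
Different choices of $q$ yield different vertices, which proves the claim.

Choose $S_P\subseteq S\cap P^+$ with $|S_P|=|P|-1$, subject to one rule: if $S$ contains all working vertices of $P$, then $S_P$ is the set of these vertices.
It remains to find $|T|-1$ vertices of $S$ outside all the sets $S_P$.

This is immediate if $T\subseteq S$, so fix $v\in T-S$.
For each $w\in T-\{v\}$ choose a vertex $s_w\in S$ on $Q_{vw}$.
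These vertices are distinct by Lemma~\ref{Flower}.
Suppose that $s_w\in P^+$ for some switch $P$.
Then $s_w$ is a hub, so $\{v,w\}$ is long and $v$ lies in the set $C\cup D$ of the module containing $P$.
Thus $v$ forms a reinforced pair with every working vertex of $P$.
As $v\notin S$, all these working vertices are in $S$.
By our rule $S_P$ contains no hub, and so $s_w\notin S_P$.
\end{proof}

\subsection{Two witnesses pin each link}

The goal of this subsection is to find, for each open pair, one set that is a witness for all edges of its designated cycle.
Fix an open pair $\{v,w\}$.
Call a hub $z_{i,f}$, in any module, \emph{active} if $v$ or $w$ lies in $A_{i,f}\cup B_{i,f}$.

\begin{lemma}\label{Active}
With this notation,
\begin{enumerate}[nosep]
\item if a module has an active hub, then neither $v$ nor $w$ lies in its set $C\cup D$;
\item every switch has at most one active hub.
\end{enumerate}
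\end{lemma}
\begin{proof}
A module other than the home of $\{v,w\}$ has at most one of $v,w$ in its six classes.
For such a module (i) is immediate, and (ii) holds because each group is a matching.

Now consider the home module.
If $\{v,w\}$ is long, then $v,w\in C\cup D$ and this module has no active hub.
Suppose that $\{v,w\}$ is short, say $v\in A_{i,f}$ and $w\in B_{i,f}$.
Then (i) holds.
The active hubs of the module are the $z_{i,g}$ such that $g$ contains an end of $f$.
If two of these edges $g$ were in the same group, they would contain different ends of $f$, and $f$ would join them.
This is impossible because groups are induced matchings of $\Gamma$.
\end{proof}

Let $S_{vw}$ consist of
\begin{itemize}[nosep]
\item all terminals other than $v$ and $w$;
\item for each switch with no active hub, all of its working vertices;
\item for each switch $P$ with an active hub $z$, the vertex $z$ and all of $P$ except the pair given to $z$.
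\end{itemize}
By Lemma~\ref{Active}(ii), each switch $P$ contributes exactly $|P|-1$ vertices.
Hence $|S_{vw}|=t-1$, and the hubs in $S_{vw}$ are precisely the active ones.
A vertex \emph{survives} if it is not in $S_{vw}$.

\begin{proposition}\label{OneCycle}
The graph $G-S_{vw}$ has no cycle other than $Q_{vw}$.
\end{proposition}
\begin{proof}
Let $Q$ be a cycle of $G-S_{vw}$.

\step{Step 1}{$Q$ contains no tip and no edge joining a reinforced pair.}

It suffices to check that $S_{vw}$ meets every reinforced pair.
The only surviving pair of terminals is $\{v,w\}$, which is open.
Within a switch, the survivors are either the idle vertex alone or a pair given to a hub, and such a pair is not reinforced.
Finally, if a working vertex survives, then its module has an active hub.
By Lemma~\ref{Active}(i), no terminal in the set $C\cup D$ of that module survives.

\step{Step 2}{If a module has an active hub, then $Q$ contains none of its hubs.}

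Let $z$ be a surviving hub of such a module.
Since $z$ is not active, Lemma~\ref{Active}(i) shows that no link adjacent to $z$ has a surviving terminal neighbor.
These links have degree one in $G-S_{vw}$ and are not on $Q$.
The only other neighbors of $z$ are the two working vertices given to it.
They do not both survive, because different hubs were given different pairs.
So $z$ is not on $Q$.

\step{Step 3}{$Q$ contains no switch vertex.}

Step 1 excludes the idle vertices.
A surviving working vertex $p$ lies in a module with an active hub.
By Steps 1 and 2, the only possible neighbor of $p$ on $Q$ is the one other survivor of its switch.
So $p$ is not on $Q$.

\step{Step 4}{$Q=Q_{vw}$.}

Every vertex of $Q$ is now a link, a hub, or one of $v,w$.
Every edge of $Q$ is therefore incident with a link.
It is enough to show that, for each link $u$ on $Q$, both edges of $Q$ at $u$ belong to $Q_{vw}$.

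Suppose first that both neighbors of $u$ on $Q$ are terminals.
They are $v$ and $w$, so $u$ belongs to the home module.
Among the three terminal neighbors of $u$, only the short pair is open, since the other two pairs lie in classes that are non-adjacent in $\Delta$.
Thus $\{v,w\}$ is that short pair, and the path $vuw$ is part of $Q_{vw}$.

Suppose instead that $Q$ uses the edge from $u$ to its hub $z=z_{i,f}$.
By Step 3, the other neighbor of $z$ on $Q$ is a link $u'$.
Because $z$ is not active, $Q$ continues from each of $u$ and $u'$ to its neighbor in $C\cup D$.
These two neighbors lie in $V(\Lambda_f)$.
They are distinct, since each vertex of $V(\Lambda_f)$ is adjacent to exactly one link at $z$.
Hence they are $v$ and $w$, and the module of $z$ is the home of $\{v,w\}$.
The pair is therefore long, that is, $vw\in E(\Lambda)$.
Since $\Lambda_f$ is induced, $vw\in\Lambda_f$.
So the path from $v$ to $w$ through $u$, $z$ and $u'$ is part of $Q_{vw}$.
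\end{proof}

\begin{corollary}\label{LinksPinned}
$\fvs(G)=t$, and every link of $G$ is pinned.
\end{corollary}
\begin{proof}
For an open pair $\{v,w\}$, Proposition~\ref{OneCycle} shows that $S_{vw}\cup\{v\}$ is a feedback vertex set of size $t$.
With Proposition~\ref{AtLeastT} this gives $\fvs(G)=t$.
Consequently $S_{vw}$ is a witness for every edge of $Q_{vw}$.

Let $u$ be a link created for the short pair $\{a,b\}$ and the long pair $\{c,d\}$.
By symmetry we may take its neighbors to be $a$, $b$, $c$ and a hub $z$.
The set $S_{cd}$ is a witness for $uc$ and $uz$, and it contains $a$ and $b$.
The set $S_{ab}$ is a witness for $ua$ and $ub$.
It contains $c$, and it contains $z$ because $z$ is active for $\{a,b\}$.
\end{proof}

\subsection{The final count}

\begin{theorem}\label{Main}
For every $\varepsilon>0$ and all sufficiently large $k$, some graph in $\F_k$ has at least $(\frac23-\varepsilon)k^2$ vertices and cycle rank at least $(2-3\varepsilon)k^2$.
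In particular, for all sufficiently large $k$, some graph in $\F_k$ has more than $\binom{k+3}{2}$ vertices.
\end{theorem}
\begin{proof}
We may assume that $\varepsilon<1$.
By Corollary~\ref{Decomposed}(i), we can choose $\Delta$ with $|E(\Delta)|\ge(1-\varepsilon)\ell^2/2$.
There are $|E(\Delta)|/3$ modules.
Each has $2|E(\Gamma)|$ hubs, and each hub has $2r^8$ links.
Using \eqref{SizeOfT}, the number of links of $G$ is
\[
\lambda=\tfrac43\,|E(\Delta)|\,|E(\Gamma)|\,r^8\ \ge\ \tfrac23\bigl(1-\varepsilon-o(1)\bigr)\ell^2r^{18}\ =\ \tfrac23\bigl(1-\varepsilon-o(1)\bigr)t^2 .
\]

Since $\fvs(G)=t$, the graph $G$ has a minor $H\in\F_{t-1}$, and $\fvs(H)=t$.
Fix a model of $H$ in $G$.
By Corollary~\ref{LinksPinned} and Lemma~\ref{Pinned}, the links represent $\lambda$ distinct vertices of $H$, and the edges at the links represent $4\lambda$ distinct edges of $H$.
Each of these edges joins a link to a tree containing a terminal or a hub, and there are only $O(r^{10})=o(t^2)$ such trees.
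So $H$ has at least $\lambda$ vertices and cycle rank at least $3\lambda-o(t^2)$.

Given a large $k$, take the largest $r$ for which $t\le k+1$.
By \eqref{SizeOfT}, the ratio of the values of $t$ for consecutive $r$ tends to $1$, so $t/k\to1$ as $k\to\infty$.
Add $k+1-t$ disjoint triangles to $H$.
Because $\fvs$ is additive over components and $K_3\in\F_0$, the resulting graph belongs to $\F_k$.
It satisfies both bounds once $k$ is large.
For the last assertion, take $\varepsilon<\frac16$.
\end{proof}

Theorems~\ref{UpperBound} and~\ref{Main} show that the maximum order of a graph in $\F_k$ is $\Theta(k^2)$, and that the maximum cycle rank is $(2+o(1))k^2$.
For comparison, the augmented complete graph has cycle rank $(k+1)^2$.

\section{A topological version}
\label{sec:Top}

For topological minors a vertex of degree three cannot be removed by a contraction, so it is enough that its edges have witnesses.
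Hubs and switches are then unnecessary, and a much simpler construction reaches the upper bound.

\begin{theorem}\label{Topological}
As $k\to\infty$, the maximum number of vertices of a graph in $\T_k$ is $(2+o(1))k^2$, and the maximum number of edges is $(4+o(1))k^2$.
\end{theorem}
\begin{proof}
Theorem~\ref{UpperBound} gives the upper bounds.
For the lower bounds put $n=k+2$ and $s=\lfloor\sqrt n\rfloor$, with $k$ large.
By Corollary~\ref{Decomposed}(i), there is an $s$-decomposed graph $\Delta$ with $(\frac12-o(1))n^2$ edges on a set $T$ of $n$ terminals.

Build $G$ from the edgeless graph on $T$ as follows.
Reinforce every pair that is not an edge of $\Delta$.
For each matching of the decomposition, label its vertices so that its edges are $x_ix_{s+i}$ for $1\le i\le s$.
Add a new path $y_2y_3\cdots y_{2s-1}$, the edges $x_jy_j$ for $2\le j\le 2s-1$, and the edges $x_1y_2$ and $x_{2s}y_{2s-1}$.
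This forms a tree, which we call a \emph{comb}, with $4s-3$ edges and $2s-2$ new vertices, all of degree three.
Add a second comb for the same matching in the same way.

For a reinforced pair $\{v,w\}$, let $Q_{vw}$ be its triangle.
For $vw\in E(\Delta)$, let $Q_{vw}$ be the union of the paths from $v$ to $w$ in the two combs of the matching containing $vw$.
Different edges of $\Delta$ at $v$ lie in different matchings, so the $n-1$ cycles $Q_{vw}$ through a fixed terminal $v$ meet only in $v$.
Any feedback vertex set either contains $T$ or misses some terminal $v$, and in both cases it has at least $n-1$ vertices.

Let $vw\in E(\Delta)$.
As the matchings are induced, only two combs have both $v$ and $w$ as leaves.
Hence $Q_{vw}$ is the only cycle that remains after deleting $T-\{v,w\}$.
It follows that $\fvs(G)=n-1=k+1$ and that every edge of $Q_{vw}$ has a witness.
Every edge of a comb lies on such a cycle.
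This is clear for an edge at a leaf.
The edge $y_jy_{j+1}$ separates $x_1$ from $x_{s+1}$ in its comb if $j\le s$, and it separates $x_s$ from $x_{2s}$ otherwise.

Now let $H\in\T_k$ be a topological minor of $G$.
A subdivision of $H$ in $G$ must use every edge that has a witness, so it contains all the combs.
Their new vertices have degree three in the subdivision and are therefore vertices of $H$.
There are $2|E(\Delta)|/s$ combs, and so
\[
|V(H)|\ge(2s-2)\cdot\frac{2|E(\Delta)|}{s}=(2-o(1))k^2 .
\]
Every comb edge has an end of degree three.
Thus a path of the subdivision that represents an edge of $H$ contains at most two comb edges, and if it contains two then it has a terminal in its interior.
At most $n$ of the paths have a terminal in their interior, whence
\[
|E(H)|\ge(4s-3)\cdot\frac{2|E(\Delta)|}{s}-n=(4-o(1))k^2 .\qedhere
\]
\end{proof}

For minors, the leading constant remains somewhere between $\frac23$ and $2$.
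Each link in Section~\ref{sec:Lower} has three edges to the terminals, and Lemma~\ref{Degree} allows only $2(k+1)^2$ edges at a minimum feedback vertex set.
An improvement on $\frac23$ would therefore need quadratically many vertices with at most two neighbors in such a set.
We expect that $\frac23$ is the correct constant, but we have no proof.

\end{document}
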